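\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Stab}{Stab}

\title[A short proof of infinite generation]{A short proof of infinite generation
for non-cocompact lattices on right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas and Wortman showed that a non-cocompact lattice with a strict fundamental
domain on a locally finite regular right-angled building is not finitely
generated. We give a short proof, which bounds the chamber stabilizers of a
finitely generated group by counting words in a graph product.
\end{abstract}

\maketitle

A non-cocompact lattice on a tree is never finitely generated (see \cite{BL}).
This paper concerns the extension of that fact to a locally finite, regular
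right-angled building $X$, as defined in Section~\ref{s:rabs} below.

Give the group of type-preserving automorphisms of $X$ the compact-open topology,
and let $G$ be a closed subgroup acting cocompactly on $X$. A discrete subgroup
$\Gamma$ of $G$ has finite chamber stabilizers. It is a \emph{lattice} if
\[ \sum_{\psi} \frac{1}{|\Stab_\Gamma(\psi)|} < \infty, \]
where $\psi$ runs through representatives of the $\Gamma$--orbits of chambers,
and it is \emph{cocompact} if $\Gamma \backslash X$ is compact. A \emph{strict
fundamental domain} for $\Gamma$ is a subcomplex of $X$ which meets every
$\Gamma$--orbit in a single point. We give a new proof of:

\begin{theorem}[Thomas--Wortman \cite{TW}]\label{t:main}
A non-cocompact lattice in $G$ which admits a strict fundamental domain is not
finitely generated.
\end{theorem}

The hypothesis on the fundamental domain cannot be dropped, as the examples on
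products of trees listed in \cite{TW} show. Farb--Hruska--Thomas
\cite[Section 6.3]{FHT} conjectured that it can be dropped for right-angled
hyperbolic buildings, a question we do not address. Without it, Gandini \cite{Ga}
proved that $\Gamma$ is not of type $FP_n$ for $n = \dim X$, but this rules out
finite generation only when $n = 1$.

The only earlier proof of Theorem~\ref{t:main} known to us is that of \cite{TW}.
It develops the theory of tree-walls, shows that they separate $X$, and then
disconnects each bounded neighborhood of an orbit using a distant tree-wall
across which stabilizers grow. Our proof needs no walls or apartments. In
Section~\ref{s:addresses} we attach to each chamber finitely many strings, its
\emph{addresses}, and observe that a step to an adjacent chamber can change a
string only at its end. In Section~\ref{s:proof} we deduce that for a finitely
generated group, the addresses of the chambers in an orbit share a long initial
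segment. Counting the possible endings gives an explicit bound on stabilizers
(Proposition~\ref{p:bound}).

The following ideas come from earlier work.
\begin{enumerate}
\item The folding of galleries into a strict fundamental domain is used in
\cite{TW}. We reprove what we need in Lemma~\ref{l:fold}.
\item Addresses are a variant of the strings of reflections which
Dranishnikov--Schroeder \cite[Section 3.2]{DS} use to embed a right-angled
Coxeter group in a product of trees, following Dranishnikov--Januszkiewicz
\cite{DJ}. Related trees for right-angled buildings appear in
De~Medts--Silva--Struyve \cite{DSS}. Erasing letters to obtain invariants of
partially commutative words is also a standard device for trace monoids
(see \cite{DR}).
\end{enumerate}

\section{Right-angled buildings}\label{s:rabs}

This section fixes notation and states the two standard facts that we use. General
references are \cite{AB} and \cite[Chapter 18]{D}.

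Let $(W,S)$ be a Coxeter system with $S$ finite and $m_{st} \in \{2,\infty\}$
whenever $s \neq t$. For each $s \in S$ choose a group $H_s$ of finite order
$q_s \geq 2$. The \emph{graph product} $H$ is obtained from the free product of
these groups by making $H_s$ commute with $H_t$ whenever $m_{st} = 2$. We call the
$q_s - 1$ nontrivial elements of $H_s$ the \emph{letters of type $s$}.

The chambers of the regular right-angled building $X$ with parameters $(q_s)$ are
indexed by $H$, and the chambers \emph{$s$--adjacent} to $\phi$ are the $\phi h$
with $h$ a letter of type $s$. As a simplicial complex, each chamber is a finite
cone whose apex, its \emph{center}, lies in no other chamber. It has one
\emph{$s$--panel} for each $s \in S$, and two chambers have the same $s$--panel
exactly when they are equal or $s$--adjacent. A type-preserving automorphism
preserves $s$--adjacency for every $s$, and if it fixes the center of a chamber
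then it fixes that chamber pointwise.

A \emph{gallery} from $\psi$ to $\phi$ is a sequence of chambers
\[ \psi,\quad \psi h_1,\quad \psi h_1h_2,\quad \ldots,\quad
   \psi h_1 \cdots h_n = \phi, \]
where the $h_i$ are letters. Its \emph{word} is $h_1 \cdots h_n$, and its
\emph{type} is the sequence of types of the $h_i$. The least possible $n$ is the
distance $d(\psi,\phi)$, and a gallery of this length is \emph{minimal}.
Type-preserving automorphisms preserve distances and types of galleries, though
not in general their words.

\begin{itemize}
\item \emph{Normal form} (Green \cite[Theorem 3.9]{Gr}). The words of two minimal
galleries from $\psi$ to $\phi$ differ by a sequence of swaps, each exchanging two
consecutive letters whose types $s,t$ satisfy $m_{st} = 2$.
\item \emph{Gate property} (\cite[Proposition 5.34]{AB}). Given a chamber $\psi$
and a $t$--panel, one of the chambers containing this panel, say $\chi$, is
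nearest to $\psi$, and all the others are at distance $d(\psi,\chi) + 1$ from
$\psi$.
\end{itemize}

The normal form is also immediate from Tits' solution of the word problem in $W$,
because a minimal gallery is determined by its endpoints and its type.

\section{Addresses}\label{s:addresses}

Fix a chamber $\psi$. Given a chamber $\phi$ and $s \in S$, take the word of a
minimal gallery from $\psi$ to $\phi$ and erase all letters not of type $s$. What
remains, regarded as a formal string and not multiplied out, is the
\emph{$s$--address} $a_s(\phi)$ of $\phi$ as seen from $\psi$. We write
$|a_s(\phi)|$ for its length.

Since a swap never exchanges two letters of the same type, the normal form shows
that $a_s(\phi)$ does not depend on the minimal gallery chosen. This is the only
point at which it matters that $X$ is right-angled.

For example, let $S = \{r,s,t\}$ with $m_{rs} = 2$ and $m_{rt} = m_{st} = \infty$,
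and let $r_i, s_i, t_i$ denote letters of types $r,s,t$. Then $r_1s_1t_1s_2r_2$
and $s_1r_1t_1r_2s_2$ are words of minimal galleries to the same chamber, whose
addresses are $r_1r_2$, $s_1s_2$ and $t_1$.

\begin{lemma}\label{l:step}
Let $\phi$ and $\phi'$ be $t$--adjacent chambers. If $t \neq s$ then
$a_s(\phi') = a_s(\phi)$. If $t = s$ then $a_s(\phi')$ is obtained from
$a_s(\phi)$ by appending a letter, or by deleting or replacing the last letter.
\end{lemma}

\begin{proof}
Among the chambers containing the $t$--panel of $\phi$, let $\chi$ be nearest to
$\psi$, and let $w$ be the word of a minimal gallery from $\psi$ to $\chi$. Each
of the others is $\chi h$ for a letter $h$ of type $t$, and by the gate property
$wh$ is the word of a minimal gallery to it. So $a_s(\chi h)$ equals $a_s(\chi)$
if $t \neq s$, and equals $a_s(\chi)$ followed by $h$ if $t = s$.
\end{proof}

In what follows, removing the last $R$ letters from a string with fewer than $R$
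letters leaves the empty string.

\begin{corollary}\label{c:walk}
Let $\phi$ and $\phi'$ be chambers and let $s \in S$.
\begin{enumerate}
\item\label{i:length} Every gallery from $\psi$ to $\phi$ has at least
$|a_s(\phi)|$ steps of type $s$.
\item\label{i:prefix} If $d(\phi,\phi') \leq R$, then $a_s(\phi')$ begins with the
string obtained from $a_s(\phi)$ by removing its last $R$ letters.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:step} along a gallery. For \eqref{i:length}, the string
$a_s(\psi)$ is empty, and only a step of type $s$ can lengthen the $s$--address,
by one letter. For \eqref{i:prefix}, each step keeps all letters of the
$s$--address except possibly the last.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\Gamma$ be a group of type-preserving automorphisms of $X$ with a strict
fundamental domain $Y$.

Note first that $Y$ contains every chamber whose center it contains. Indeed, a
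simplex $\sigma$ containing this center has a translate $\gamma\sigma$ in the
subcomplex $Y$. By strictness $\gamma$ fixes the center, so
$\sigma = \gamma\sigma \subseteq Y$. Hence each chamber $\phi$ of $X$ has exactly
one translate $\phi_Y$ contained in $Y$.

Fix a chamber $\phi_0$ of $Y$. Let $\psi$ be any chamber of $Y$, and take all
addresses as seen from $\psi$.

\begin{lemma}\label{l:fold}
For all $\gamma \in \Gamma$ and $s \in S$, we have
$|a_s(\gamma\phi_0)| \geq |a_s(\phi_0)|$.
\end{lemma}

\begin{proof}
If $\phi$ and $\phi'$ are $t$--adjacent, then the $t$--panels of $\phi_Y$ and
$\phi'_Y$ are translates of the same panel and both lie in $Y$, so they coincide.
Thus $\phi_Y$ and $\phi'_Y$ are equal or $t$--adjacent. Now apply the map
$\phi \mapsto \phi_Y$ to a minimal gallery from $\psi$ to $\gamma\phi_0$, and omit
consecutive repetitions. The result is a gallery from $\psi$ to $\phi_0$ with at
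most $|a_s(\gamma\phi_0)|$ steps of type $s$. The inequality follows from
Corollary~\ref{c:walk}\eqref{i:length}.
\end{proof}

\begin{proposition}\label{p:bound}
Suppose that $\Gamma$ is generated by a set $A = A^{-1}$, and that $R$ is a
natural number with $d(\phi_0,g\phi_0) \leq R$ for all $g \in A$. Then for every
chamber $\psi$ of $Y$, the orbit of $\phi_0$ under $\Stab_\Gamma(\psi)$ has at most
\[ M := \prod_{s \in S} (q_s - 1)^R \]
elements.
\end{proposition}

\begin{proof}
Let $u_s$ be $a_s(\phi_0)$ with its last $R$ letters removed. We claim that
$a_s(\gamma\phi_0)$ begins with $u_s$ for every $\gamma \in \Gamma$. This holds
for $\gamma = 1$. Suppose it holds for $\gamma$, and let $g \in A$. By
Lemma~\ref{l:fold}, the string $a_s(\gamma\phi_0)$ is at least as long as
$a_s(\phi_0)$, so it still begins with $u_s$ once its last $R$ letters are removed.
As $d(\gamma\phi_0,\gamma g\phi_0) \leq R$, Corollary~\ref{c:walk}\eqref{i:prefix}
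shows that $a_s(\gamma g\phi_0)$ begins with $u_s$. The claim follows by induction.

Now fix a minimal gallery $\alpha$ from $\psi$ to $\phi_0$, and let
$\gamma \in \Stab_\Gamma(\psi)$. Then $\gamma\alpha$ is a minimal gallery from
$\psi$ to $\gamma\phi_0$ of the same type as $\alpha$. By the claim, its word agrees
with the word of $\alpha$ except possibly in the last $R$ letters of each type.
There are $q_s - 1$ letters of type $s$, so there are at most $M$ possibilities
for this word, and hence for its endpoint $\gamma\phi_0$.
\end{proof}

Finally, suppose that $\Gamma$ is a finitely generated lattice in $G$. Then
Proposition~\ref{p:bound} applies for some $R$, and gives
\[ |\Stab_\Gamma(\psi)| \leq M\,|\Stab_\Gamma(\phi_0)| \]
for every chamber $\psi$ of $Y$. Since the series
$\sum_{\psi \subseteq Y} |\Stab_\Gamma(\psi)|^{-1}$ converges, it has only finitely
many terms. So there are finitely many $\Gamma$--orbits of chambers, and $\Gamma$
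is cocompact. This proves Theorem~\ref{t:main}. \qed

\end{document}
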